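# A Shannon theorem for noncommutative Poisson boundaries, and the boundaries of hyperbolic group factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that, for a tracial von Neumann algebra, the asymptotic entropy of a finite-entropy hyperstate equals the Furstenberg entropy of its Poisson boundary, and that no smaller boundary attains this value. We remove the trace, and we strengthen this equality of averages to a Shannon–McMillan theorem. For factors, we show that the entropy deficit of any intermediate boundary is an optimal coding rate. This gives a noncommutative version of Kaimanovich's maximality criterion. We use it to identify the Poisson boundary of a hyperbolic group factor for every finite-entropy hyperstate with finite second logarithmic moment. The hyperstate need not come from a measure on the group.

## 1. Introduction

### 1.1 Setting

Let $M$ be a von Neumann algebra with separable predual and a faithful normal state $\omega$. Let $\mathcal H=L^2(M,\omega)$, with cyclic vector $\Omega$. Fix a countable family $(a_j)\subset M$ such that
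$$\sum_j a_j^*a_j=1,\qquad \sum_j\omega(a_j^*xa_j)=\omega(x)\quad(x\in M),\tag{1.1}$$
and such that the unital algebra generated by the $a_j$ is $\sigma$-weakly dense in $M$. In this paper, *hyperstate* means a state
$$\varphi=\sum_j\langle\,\cdot\,a_j\Omega,a_j\Omega\rangle$$
on $B(\mathcal H)$ obtained from such a family. When $\omega$ is a trace, these are exactly the normal regular strongly generating hyperstates of [DP, Z1].

For a word $w=j_1\cdots j_n$ put $a_w=a_{j_1}\cdots a_{j_n}$. By (1.1), the formula $b_wx\Omega=xa_w\Omega$ defines $b_w\in M'$, and $\sum_{|w|=n}b_w^*b_w=1$. Put
$$P(T)=\sum_jb_j^*Tb_j,\qquad \varphi_n(T)=\langle P^n(T)\Omega,\Omega\rangle=\sum_{|w|=n}\langle Ta_w\Omega,a_w\Omega\rangle .$$
Thus $\varphi_n=\varphi^{*n}$. Let $\rho_n$ be its density operator, with nonzero eigenvalues $\lambda_{n,k}$ and orthonormal eigenvectors $e_{n,k}$. Put $H_n=-\operatorname{Tr}\rho_n\log\rho_n$.

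**We assume throughout that $H(\varphi):=H_1<\infty$.** The asymptotic entropy is $h(\varphi)=\lim H_n/n$.

The Poisson boundary $\mathcal B$ is the fixed point space of $P$ with the Choi–Effros product [Iz]. It is an injective von Neumann algebra containing $M$. The Poisson transform $\iota:\mathcal B\to B(\mathcal H)$ is a normal, unital, $M$-bimodular complete order isomorphism onto the fixed point space. The stationary state is $\zeta=\langle\iota(\cdot)\Omega,\Omega\rangle$. It is faithful (see §2).

A *boundary* is a von Neumann algebra $\mathcal A$ with $M\subset\mathcal A\subset\mathcal B$. We regard $\mathcal H\subset L^2(\mathcal A,\zeta)\subset L^2(\mathcal B,\zeta)$. Let $\Delta_{\mathcal A}$ be the modular operator of $\zeta|_{\mathcal A}$, and put $L_{\mathcal A}=-\log\Delta_{\mathcal A}$. The Furstenberg entropy is
$$h_\varphi(\mathcal A)=\sum_j\langle L_{\mathcal A}a_j\Omega,a_j\Omega\rangle .$$
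The series converges absolutely by Lemma 2.1. The same formula, in the relevant GNS space, defines $h_\varphi(B(\mathcal H),\psi_r)$ for the faithful states $\psi_r=(1-r)\sum_{n\ge0}r^n\varphi_n$, where $\frac12\le r<1$.

### 1.2 Previous results

Suppose that $\omega$ is a trace. Das and Peterson [DP] proved $h_\varphi(\mathcal B)\le h(\varphi)$. Using an ultraproduct model of $\mathcal B$, Zhou [Z1, Theorem A] proved the following analogues of theorems of Kaimanovich and Vershik [KV]:

* $h_\varphi(\mathcal B)=\lim_{r\uparrow1} h_\varphi(B(\mathcal H),\psi_r)=h(\varphi)$;
* $h_\varphi(\mathcal A)=h(\varphi)$ if and only if $\mathcal A=\mathcal B$;
* $\mathcal B=M$ if and only if $h(\varphi)=0$.

Zhou later extended the second statement from inclusions to ucp maps [Z2]. Jang, Lee and Samei [JLS] applied these results to $W^*$-dynamical systems. All this work assumes that $M$ is tracial. Poisson boundaries of general von Neumann algebras were recently developed in [Z3]. I know of no entropy theorem in that setting.

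For groups, the entropy theory goes further. It includes the Shannon theorem [De, KV] and Kaimanovich's maximality criterion [Ka]. The latter identifies the Poisson boundary of a hyperbolic group under finite entropy and finite logarithmic moment. The moment condition was removed in [CFFT]. Through [Iz], these results describe $\mathcal B$ for hyperstates on $L\Gamma$ that come from a measure on $\Gamma$. They do not apply to other hyperstates.

### 1.3 New results

The first theorem removes the trace from Zhou's three statements.

**Theorem A.** *For arbitrary $(M,\omega)$:*

1. *$h_\varphi(\mathcal B)=\lim_{r\uparrow1}h_\varphi(B(\mathcal H),\psi_r)=h(\varphi)$.*
2. *Every boundary satisfies $|h_\varphi(\mathcal A)|\le h(\varphi)$. Moreover, $h_\varphi(\mathcal A)=h(\varphi)$ if and only if $\mathcal A=\mathcal B$.*
3. *$\mathcal B=M$ if and only if $h(\varphi)=-\varphi(\log\Delta_\omega)$.*

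The modular term in (3) is necessary. In §7 we give two hyperstates with the same positive asymptotic entropy, exactly one of which has trivial boundary.

The next three theorems go beyond [Z1, Z2] already for $\mathrm{II}_1$ factors. Expectations of unbounded positive operators are understood as spectral integrals.

**Theorem B (Shannon theorem).** *The centre $Z(M)$ is central in $\mathcal B$. For every boundary $\mathcal A$ there is a real $\mathbf h_{\mathcal A}\in L^1(Z(M),\omega)$ with $\omega(\mathbf h_{\mathcal A})=h_\varphi(\mathcal A)$ such that*
$$\sum_{|w|=n}\Big\langle\big|\tfrac1nL_{\mathcal A}-\mathbf h_{\mathcal A}\big|\,a_w\Omega,a_w\Omega\Big\rangle\longrightarrow0 .\tag{1.2}$$
*Moreover,*
$$\sum_k\lambda_{n,k}\Big\langle\big|-\tfrac1n\log\lambda_{n,k}-\mathbf h_{\mathcal B}\big|\,e_{n,k},e_{n,k}\Big\rangle\longrightarrow0 .\tag{1.3}$$
*In particular, if $M$ is a factor, then $\operatorname{Tr}\big(\rho_n\,|-\frac1n\log\rho_n-h(\varphi)|\big)\to0$.*

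The equality $h(\varphi)=h_\varphi(\mathcal B)$ is (1.3) with the absolute value deleted. For a factor and a finite family $(a_j)$, the last assertion can also be deduced from the Shannon–McMillan theorem for spin chains [BKSS], applied to the Gram matrices of the vectors $a_w\Omega$. I do not claim that special case as new.

A *code* over $\mathcal A$ is a map $\theta:\mathcal H\to\mathcal A$ of the form $\theta(\eta)=\sum_l\langle\eta,f_l\rangle y_l$, where $(f_l)$ is a finite orthonormal family and $y_l\in\mathcal A$. Put $\hat\theta\eta=\theta(\eta)\Omega$ and
$$\operatorname{size}\theta=\sum_l\zeta(y_ly_l^*)=\|\Delta_{\mathcal A}^{1/2}\hat\theta\|_{\mathrm{HS}}^2 .$$
Let $\mathcal N_n(\mathcal A,\varepsilon)$ be the infimum of the sizes of codes whose error $\sum_{|w|=n}\|\hat\theta a_w\Omega-a_w\Omega\|^2$ is at most $\varepsilon$.

**Theorem C (maximality criterion).** *If $M$ is a factor, then for every boundary $\mathcal A$ and every $0<\varepsilon<1$,*
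$$\lim_n\tfrac1n\log\mathcal N_n(\mathcal A,\varepsilon)=h(\varphi)-h_\varphi(\mathcal A).$$
*Hence $\mathcal A=\mathcal B$ if and only if this limit is zero.*

For a walk on a group, consider a guess $A(b)\subset\Gamma$ for the position at time $n$, made from the boundary point $b$. It gives the code $\theta(\delta_g)=1_{\{b:\,g\in A(b)\}}u_g$. The size is the mean cardinality of $A(b)$, and the error is the probability of a wrong guess. So Theorem C is a noncommutative form of Kaimanovich's criterion.

For $M=L\Gamma$ with its trace, put $\mu_\varphi(g)=\varphi(1_{\{g\}})$. Let $B_N$ be the ball of radius $N$ for a word length on $\Gamma$. If $\Gamma$ is hyperbolic, let $\bar\Gamma=\Gamma\cup\partial\Gamma$, and regard $C(\bar\Gamma)\subset\ell^\infty\Gamma\subset B(\ell^2\Gamma)$.

**Theorem D (hyperbolic groups).** *Let $\Gamma$ be a nontrivial ICC hyperbolic group. Let $\varphi$ be a finite-entropy hyperstate for $(L\Gamma,\tau)$ with*
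$$\sum_g\mu_\varphi(g)\log^2(1+|g|)<\infty .$$
*Then $P^n(f)$ converges strongly for every $f\in C(\bar\Gamma)$. The limits define a $\Gamma$-equivariant unital $*$-homomorphism $\pi:C(\partial\Gamma)\to\mathcal B$, and*
$$\mathcal B=\big(\pi(C(\partial\Gamma))\cup L\Gamma\big)''.$$
*Thus $\mathcal B$ is the GNS completion of $C(\partial\Gamma)\rtimes\Gamma$ for the state $f|_{\partial\Gamma}u_g\mapsto\lim_n\varphi_n(fu_g)$. The moment condition can be replaced by the weaker condition*
$$\varphi_n(1_{B_{N_n}})\to1\quad\text{for some sequence }N_n=e^{o(n)}.\tag{S}$$

For example, the theorem applies to the family $(2k)^{-1/2}e^{\pm ix_l}$, where $x_1,\dots,x_k\in\mathbb C\Gamma$ are any self-adjoint contractions generating $L\Gamma$.

For a measure on $\Gamma$, a finite logarithmic moment implies (S) by a union bound. So Theorem D contains Kaimanovich's identification for admissible measures on these groups. It does not contain the moment-free result of [CFFT].

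**Sources of the methods.** Abel means are used as in Sayag–Shalom [SS] and [Z1]. Step 2 of §3 follows [Z1]. Step 3 adapts Zhou's argument, which is in the spirit of Petz's sufficiency theorem [Pe]. The variational formula (3.1) is of the Pusz–Woronowicz–Kosaki type [Ko]. Comparing $-\log\rho_n$ with a boundary cocycle is modelled on the classical theory.

## 2. Preliminaries

On any von Neumann algebra containing $M$, put $\Phi(x)=\sum_ja_j^*xa_j$. Then
$$\varphi_{n+1}=\varphi_n\circ\Phi,\qquad \zeta=\varphi_n\circ\iota,\qquad \zeta\circ\Phi=\zeta .$$
The vectors $a_w\Omega$ span a dense subspace of $\mathcal H$, so $\zeta$ and $\psi_r$ are faithful. Since $\langle\iota(x)a\Omega,b\Omega\rangle=\zeta(b^*xa)$ for $a,b\in M$, we have
$$x\in\mathcal B,\quad\zeta(MxM)=0\quad\Longrightarrow\quad x=0.\tag{2.1}$$

For a square-summable scalar family $(u_w)_{|w|=n}$ we have $\|\sum u_wa_w\|\le\|u\|_2$. So we may apply a unitary change of basis to the family $(a_w)_{|w|=n}$. This changes neither its closed linear span nor $\Phi^n$. Diagonalizing the Gram matrix of the vectors $a_w\Omega$ and discarding zeros gives $c_{n,k}\in M$ with
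$$c_{n,k}\Omega=\lambda_{n,k}^{1/2}e_{n,k},\qquad\Phi^n=\sum_kc_{n,k}^*(\cdot)c_{n,k}.\tag{2.2}$$
In particular, **we may assume that the $a_j\Omega$ are orthogonal and nonzero.** With $\lambda_j=\|a_j\Omega\|^2$, we then have $\sum_j\lambda_j\log(1/\lambda_j)=H(\varphi)<\infty$.

The state $\varphi_{n+m}$ is a mixture of pure states with weights $\|c_{n,k}c_{m,l}\Omega\|^2$. These weights have marginals $(\lambda_{n,k})_k$ and $(\lambda_{m,l})_l$. The entropy of a mixture of pure states is at most the Shannon entropy of its weights. Hence $H_{n+m}\le H_n+H_m$, and $h(\varphi)$ exists.

**Lemma 2.1.** *Let $\psi$ be a faithful normal state on a von Neumann algebra $N$, with cyclic vector $\xi$ and modular operator $\Delta=e^{-L}$. Let $a\in N$ be a nonzero contraction with $\psi(a^*\cdot a)\le C\psi$, where $C\le2$. Put $\lambda=\|a\xi\|^2$. Then*
$$\langle e^{|L|}a\xi,a\xi\rangle\le1+C,\qquad\|La\xi\|\,\|a\xi\|\le\lambda\big(3+\log(1/\lambda)\big).$$

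*Proof.* First, $\|\Delta^{1/2}a\xi\|=\|a^*\xi\|\le1$. Next, $x\xi\mapsto xa\xi$ defines $b\in N'$ with $\|b\|^2\le C$ and $b\xi=a\xi$. Hence $\|\Delta^{-1/2}a\xi\|^2=\|b^*\xi\|^2\le C$. This proves the first bound.

For the spectral probability measure of $L$ at $\lambda^{-1/2}a\xi$, Markov's inequality now gives $\Pr(|L|>\log(3/\lambda)+s)\le e^{-s}$. The $L^2$-norm of $L$ for this measure is therefore at most $\log(3/\lambda)+\sqrt2\le3+\log(1/\lambda)$. ∎

In particular, every boundary satisfies
$$\sum_j\|L_{\mathcal A}a_j\Omega\|\,\|a_j\Omega\|<\infty.\tag{2.3}$$

We use the following mean ergodic theorem [KN]. Suppose a normal ucp map $\Phi$ preserves a faithful normal state. Then its fixed points form a von Neumann subalgebra, with a state-preserving normal conditional expectation $E$, and
$$\Big\|\frac1K\sum_{k<K}\ell\circ\Phi^k-\ell\circ E\Big\|\to0\quad\text{for every normal functional }\ell.\tag{2.4}$$
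Let $E$ be this expectation on $\mathcal B$. Every boundary is $\Phi$-invariant, so $E$ restricts to the corresponding expectation on it.

**Lemma 2.2.** *The fixed point algebra of $\Phi$ in $\mathcal B$ is $Z(M)$, and it is central in $\mathcal B$.*

*Proof.* If $x$ is fixed, so is $x^*x$, and
$$\sum_j[x,a_j]^*[x,a_j]=\Phi(x^*x)-\Phi(x^*)x-x^*\Phi(x)+x^*x=0 .$$
So the fixed point algebra is $M'\cap\mathcal B$, and $E(M)= Z(M)$.

Let $x\in M'\cap\mathcal B$ with $0\le x\le1$. The commutative Radon–Nikodym theorem gives $z\in Z(M)$ with $\zeta(cx)=\zeta(cz)$ for all $c\in Z(M)$. For $y\in M$ we get
$$\zeta(y(x-z))=\zeta(E(y)(x-z))=0 .$$
Since $x-z$ commutes with $M$, (2.1) gives $x=z$. Thus $M'\cap\mathcal B=Z(M)$.

Finally, let $z\in Z(M)$, $x\in\mathcal B$ and $a,b\in M$. Then $\zeta(a[z,x]b)=\zeta([z,E(axb)])=0$. By (2.1), $[z,x]=0$. ∎

## 3. Proof of Theorem A

For $(N,\psi,\xi,\Delta)$ as in Lemma 2.1, $a\in N$ and $t>0$, we have
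$$q_\psi(a,t):=\langle\Delta(\Delta+t)^{-1}a\xi,a\xi\rangle=\inf_{x\in N}\Big\{\psi\big((a-x)^*(a-x)\big)+t^{-1}\psi(xx^*)\Big\}.\tag{3.1}$$
Indeed, the expression in braces is $\|a\xi-\eta\|^2+t^{-1}\|\Delta^{1/2}\eta\|^2$ at $\eta=x\xi$, and $N\xi$ is a core for $\Delta^{1/2}$. By completing the square, this functional has minimum $q_\psi(a,t)$, attained at
$$\eta_0=t(\Delta+t)^{-1}a\xi .$$
It exceeds its minimum by at least $\|\eta-\eta_0\|^2$.

### Step 1: $h_\varphi(B(\mathcal H),\psi_r)\to h_\varphi(\mathcal B)$

Fix $j$ and $t>0$. Since $\psi_r\circ\iota=\zeta$, the Kadison–Schwarz inequality and (3.1) give
$$q_{\psi_r}(a_j,t)\le q_\zeta(a_j,t).$$

For the converse we show that the infimum for $\psi_r$ is attained on a bounded set independent of $r$. Let $D$ be the density of $\psi_r$. Realize the GNS space as the Hilbert–Schmidt operators, with $\xi=D^{1/2}$ and $\Delta=D(\cdot)D^{-1}$. We have
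$$\sum_ja_jDa_j^*=r^{-1}\big(D-(1-r)\rho_0\big)\le2D.\tag{3.2}$$
So $a_jD^{1/2}=D^{1/2}c$ for some $c$ with $\|c\|\le\sqrt2$. Define the weak integral
$$x_r=t\int_0^\infty D^{1/2}e^{-sD}\,c\,D^{1/2}e^{-stD}\,ds .$$
Cauchy–Schwarz gives $\|x_r\|\le\frac12\sqrt t\,\|c\|$. In an eigenbasis $(f_k)$ of $D$, with eigenvalues $d_k$,
$$(x_rD^{1/2})_{kl}=\frac{t}{d_k/d_l+t}\,(a_jD^{1/2})_{kl}.$$
Thus $x_r$ attains the infimum defining $q_{\psi_r}(a_j,t)$.

Put $G_r=(1-r)\sum_nr^nP^n$, so that $\|PG_r-G_r\|\to0$ as $r\uparrow1$. Take a sequence $r_n\to1$ and a free ultrafilter $\mathcal U$. Then
$$\Theta((T_n))=\iota^{-1}\Big(\lim_{\mathcal U}G_{r_n}(T_n)\Big),$$
with a weak$^*$ limit, is a ucp map from $\ell^\infty(\mathbb N,B(\mathcal H))$ to $\mathcal B$. It sends the constant sequence $a_j$ to $a_j$, and $\zeta(\Theta((T_n)))=\lim_{\mathcal U}\psi_{r_n}(T_n)$. Insert $\Theta((x_{r_n}))$ into (3.1) and use Kadison–Schwarz. This gives $q_\zeta(a_j,t)\le\lim_{\mathcal U}q_{\psi_{r_n}}(a_j,t)$. Since the sequence was arbitrary,
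$$q_{\psi_r}(a_j,t)\to q_\zeta(a_j,t)\qquad(t>0).$$

Let $\nu_{r,j}$ be the spectral measure of $-\log\Delta_{\psi_r}$ at $a_j\xi$. It has mass $\lambda_j$, because $\psi_r|_M=\omega$. By (3.2) and Lemma 2.1, $\int e^{|s|}\,d\nu_{r,j}\le3$. By tightness and uniqueness of the Stieltjes transform, $\nu_{r,j}$ converges weakly to the spectral measure of $L_{\mathcal B}$ at $a_j\Omega$.

The exponential bound shows that the first moments converge too. By Lemma 2.1 their absolute values are at most $\lambda_j(3+\log(1/\lambda_j))$, which is summable in $j$. Dominated convergence completes Step 1.

### Step 2: $h_\varphi(B(\mathcal H),\psi_r)\to h(\varphi)$

Put $p_n=(1-r)r^n$ and $S(D)=-\operatorname{Tr}D\log D$. The standard bounds for the entropy of a mixture give
$$\sum_np_nH_n\le S(D)\le\sum_np_nH_n-\sum_np_n\log p_n .$$
The last sum is $O(|\log(1-r)|)$, and $H_n/n\to h(\varphi)$. So $S(D)<\infty$ and $(1-r)S(D)\to h(\varphi)$.

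We have
$$h_\varphi(B(\mathcal H),\psi_r)=\sum_{j,k,l}|\langle a_jf_l,f_k\rangle|^2\,d_l\,(\log d_l-\log d_k).$$
The weights have $l$-marginal $d_l$. Their $k$-marginal is the diagonal of (3.2). Hence the sum converges absolutely and equals
$$\frac{1-r}{r}\Big(S(D)+\langle\log D\,\Omega,\Omega\rangle\Big).$$
Since $D\ge(1-r)\rho_0$, we have $\|D^{-1/2}\Omega\|^2\le(1-r)^{-1}$. Jensen's inequality gives $\log(1-r)\le\langle\log D\,\Omega,\Omega\rangle\le0$. This proves Step 2, and with it Theorem A(1).

### Step 3: the equality case

Write $q_{\mathcal A}$ and $q_{\mathcal B}$ for (3.1) on $(\mathcal A,\zeta)$ and $(\mathcal B,\zeta)$. The variational formula gives $q_{\mathcal A}\ge q_{\mathcal B}$. We use
$$-\log x=\int_0^\infty\Big(\frac1{1+t}-\frac{x}{x+t}\Big)\frac{dt}t .$$
For fixed $x$ the integrand has constant sign, so Fubini's theorem applies by (2.3). It gives
$$h_\varphi(\mathcal B)-h_\varphi(\mathcal A)=\sum_j\int_0^\infty\big(q_{\mathcal A}(a_j,t)-q_{\mathcal B}(a_j,t)\big)\frac{dt}t\ \ge0 .$$

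Suppose that equality holds. By continuity, $q_{\mathcal A}(a_j,t)=q_{\mathcal B}(a_j,t)$ for all $j$ and $t$. A minimizing sequence for $\mathcal A$ is then minimizing for $\mathcal B$, so it converges in $L^2$ to both minimizers. Thus
$$(\Delta_{\mathcal A}+t)^{-1}a_j\Omega=(\Delta_{\mathcal B}+t)^{-1}a_j\Omega\qquad(t>0).$$
The functions $(\cdot+t)^{-1}$ span a dense subspace of $C_0[0,\infty)$. Hence $f(\Delta_{\mathcal A})a_j\Omega=f(\Delta_{\mathcal B})a_j\Omega$ for $f\in C_0[0,\infty)$, and then for all bounded Borel $f$. In particular, the modular groups satisfy $\sigma_s^{\mathcal B}(a_j)=\sigma_s^{\mathcal A}(a_j)\in\mathcal A$.

So the von Neumann algebra $\mathcal R$ generated by $\bigcup_s\sigma_s^{\mathcal B}(M)$ lies in $\mathcal A$. Takesaki's theorem gives a $\zeta$-preserving conditional expectation $E_{\mathcal R}:\mathcal B\to\mathcal R$. For $x\in\mathcal B$ we have $\zeta(M(x-E_{\mathcal R}x)M)=0$, so $x=E_{\mathcal R}x$ by (2.1). Hence $\mathcal A=\mathcal B$.

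Taking $\mathcal A=M$ proves Theorem A(3). The only remaining assertion is $h_\varphi(\mathcal A)\ge-h(\varphi)$. It is proved after (4.4) below and is not used before then.

## 4. Proof of Theorem B

Fix a boundary $\mathcal A$. Write $L=L_{\mathcal A}$ and $\sigma=\sigma^{\mathcal A}$. By (2.3),
$$\ell(x)=\sum_j\langle xLa_j\Omega,a_j\Omega\rangle$$
is a normal functional on $\mathcal A$, with $\ell(1)=h_\varphi(\mathcal A)$. Define $\mathbf h=\mathbf h_{\mathcal A}\in L^1(Z(M))$ by $\ell(z)=\omega(\mathbf hz)$ for $z\in Z(M)$. By Lemma 2.2, $Z(M)$ commutes with the spectral projections of $L$. Thus $\mathbf h$ is real and commutes strongly with $L$.

### Step 1: a law of large numbers

Define normal contractions of $\mathcal A$ by
$$\Phi_t(x)=\sum_ja_j^*\,x\,\sigma_{-t}(a_j).$$
They are $Z(M)$-linear. Since $\sigma_{-t}(a)\Omega=e^{itL}a\Omega$ and $\zeta\circ\Phi=\zeta$,
$$(\zeta\circ\Phi_t-\zeta-it\ell)(x)=\sum_j\langle x(e^{itL}-1-itL)a_j\Omega,a_j\Omega\rangle .$$
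By (2.3) and dominated convergence, this functional has norm $o(t)$ as $t\to0$.

The column isometries $(\sigma_{-t}(a_j))_j$ converge weakly to the isometry $(a_j)_j$, hence strongly. Testing on vector functionals shows that $\|\ell'\circ\Phi_t-\ell'\circ\Phi\|\to0$ for every $\ell'\in\mathcal A_*$. By induction the same holds for each fixed power of $\Phi_t$. Telescoping gives, for fixed $K$,
$$\Big\|\zeta\circ\Phi_t^K-\zeta-it\sum_{k<K}\ell\circ\Phi^k\Big\|=o(t).\tag{4.1}$$

Put $u_n(t)=E(\Phi_t^n(1))$, a contraction in $Z(M)$. Since $\Phi_t^n(1)=\sum_{|w|=n}a_w^*\sigma_{-t}(a_w)$,
$$\omega(zu_n(t))=\sum_{|w|=n}\langle ze^{itL}a_w\Omega,a_w\Omega\rangle\qquad(z\in Z(M)).\tag{4.2}$$

Fix $\varepsilon>0$. By (2.4) and (4.1), there is $K$ such that, for all sufficiently small $|t|$,
$$\|\zeta\circ\Phi_t^K-\zeta-itK\,\ell\circ E\|\le2\varepsilon K|t| .$$
Evaluate this functional at $z\Phi_t^n(1)$, and take the supremum over contractions $z\in Z(M)$. We obtain
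$$\|u_{n+K}(t)-(1+itK\mathbf h)u_n(t)\|_1\le2\varepsilon K|t|.$$
Also $\|e^{itK\mathbf h}-1-itK\mathbf h\|_1=o(t)$. So for small $|t|$, uniformly in $n$,
$$\|u_{n+K}(t)-e^{itK\mathbf h}u_n(t)\|_1\le3\varepsilon K|t|.$$

Fix $s\in\mathbb R$, take $t=s/n$, and write $n=mK+k$ with $0\le k<K$. For large $n$, iteration gives
$$\|u_n(s/n)-e^{is(mK/n)\mathbf h}\,u_k(s/n)\|_1\le3\varepsilon|s| .$$
By (4.1), $u_k(t)\to1$ in $L^1$ as $t\to0$, for each $k<K$. Since $\varepsilon$ was arbitrary, $u_n(s/n)\to e^{is\mathbf h}$ in $L^1$. Taking $z=e^{-is\mathbf h}$ in (4.2) gives
$$\sum_{|w|=n}\langle e^{is(L/n-\mathbf h)}a_w\Omega,a_w\Omega\rangle\to1\qquad(s\in\mathbb R).\tag{4.3}$$

### Step 2: comparison with $\rho_n$

Define classical random variables as follows. Choose $k$ with probability $\lambda_{n,k}$, and put $X_n=-\log\lambda_{n,k}$. Given $k$, let $(Y_n,U_n)$ have the joint spectral distribution of $(L,\mathbf h)$ at the unit vector $e_{n,k}$.

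For every bounded operator $T$ on $L^2(\mathcal A)$,
$$\sum_k\lambda_{n,k}\langle Te_{n,k},e_{n,k}\rangle=\sum_{|w|=n}\langle Ta_w\Omega,a_w\Omega\rangle .$$
So $U_n$ has the law of $\mathbf h$ under $\omega$ for every $n$. By (4.3) and Lévy's continuity theorem, $Y_n/n-U_n\to0$ in probability.

Apply Lemma 2.1 to $c_{n,k}$ from (2.2), with $C=1$. It gives $\lambda_{n,k}\langle e^{|L|}e_{n,k},e_{n,k}\rangle\le2$. Hence $\mathbb E\,e^{|Y_n|-X_n}\le2$, and so
$$\mathbb E(|Y_n|-X_n)^+\le2.\tag{4.4}$$
Since $\mathbb EX_n=H_n$, the variable $Y_n$ is integrable. Its characteristic function is $\zeta(\Phi_t^n(1))$, so (4.1) gives $\mathbb EY_n=nh_\varphi(\mathcal A)$. By (4.4), $n|h_\varphi(\mathcal A)|\le H_n+2$. This completes the proof of Theorem A. ∎

Now take $\mathcal A=\mathcal B$. By Theorem A(1) and (4.4),
$$\mathbb E|X_n-Y_n|=\mathbb E(X_n-Y_n)+2\,\mathbb E(Y_n-X_n)^+\le H_n-nh(\varphi)+4=o(n).$$
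So $X_n/n-U_n\to0$ in probability. Its negative part is at most $|U_n|$, because $X_n\ge0$. The negative part is therefore uniformly integrable and tends to zero in $L^1$. The mean $H_n/n-h(\varphi)$ also tends to zero. Thus $\mathbb E|X_n/n-U_n|\to0$, which is (1.3).

In particular, $(X_n/n)$ is uniformly integrable, and the law of $X_n$ does not depend on $\mathcal A$. For any boundary $\mathcal A$, (4.4) now shows that $(Y_n/n)$ is uniformly integrable. Hence $\mathbb E|Y_n/n-U_n|\to0$, which is (1.2). ∎

## 5. Proof of Theorem C

Let $M$ be a factor, and put $h_0=h(\varphi)$ and $h_1=h_\varphi(\mathcal A)$. For use in §6, we prove a lower bound that allows $o(n)$ extra steps.

**Lemma 5.1.** *Let $\varepsilon<1$, and let $m=m_n=o(n)$ be nonnegative integers. Suppose that for each large $n$ there are codes $(\theta_{n,w})_{|w|=m}$ over $\mathcal A$ with*
$$\sum_{|v|=n,\ |w|=m}\|\hat\theta_{n,w}a_v\Omega-a_va_w\Omega\|^2\le\varepsilon .$$
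*Then $\liminf_n\frac1n\log\sum_w\operatorname{size}\theta_{n,w}\ge h_0-h_1$.*

*Proof.* Since $a_va_w\Omega=b_wa_v\Omega$, the hypothesis says
$$\sum_{k,w}\lambda_{n,k}\|(\hat\theta_{n,w}-b_w)e_{n,k}\|^2\le\varepsilon .$$
Fix $\delta>0$. Let $Q$ be the spectral projection of $L_{\mathcal A}$ for $(-\infty,n(h_1+\delta)]$, and let $G=\{k:\lambda_{n,k}\le e^{-n(h_0-\delta)}\}$. By (1.2) at time $n+m$ and (1.3) at time $n$,
$$\sum_{k\in G}\sum_w\lambda_{n,k}\|Qb_we_{n,k}\|^2\to1 .$$
On the other hand, $\|Q\eta\|^2\le e^{n(h_1+\delta)}\|\Delta_{\mathcal A}^{1/2}\eta\|^2$ for $\eta\in\mathcal A\Omega$. Therefore
$$\sum_{k\in G}\sum_w\lambda_{n,k}\|Q\hat\theta_{n,w}e_{n,k}\|^2\le e^{n(h_1-h_0+2\delta)}\sum_w\operatorname{size}\theta_{n,w}.$$
By the triangle inequality, the left side is at least $(1-\sqrt\varepsilon-o(1))^2$. Take logarithms, and let $n\to\infty$ and then $\delta\to0$. ∎

The case $m=0$ gives the lower bound in Theorem C.

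For the upper bound, fix $\delta>0$. Choose a smooth function $0\le\chi\le1$, supported in $[h_1-\delta,h_1+\delta]$ and equal to $1$ near $h_1$. By Fourier inversion, $\chi(L_{\mathcal A}/n)$ is an integral of the unitaries $\Delta_{\mathcal A}^{it}$ against an $L^1$ function. So it preserves $\mathcal A\Omega$. By (2.2), $e_{n,k}\in M\Omega$. We can therefore define a code by
$$\hat\theta e_{n,k}=\chi(L_{\mathcal A}/n)e_{n,k}\quad\text{if }\lambda_{n,k}\ge e^{-n(h_0+\delta)},$$
and $\theta=0$ on the orthogonal complement of these vectors.

Its error tends to zero by (1.2) and (1.3). There are at most $e^{n(h_0+\delta)}$ such vectors, and each contributes at most $e^{-n(h_1-\delta)}$ to the size. Thus $\mathcal N_n(\mathcal A,\varepsilon)\le e^{n(h_0-h_1+2\delta)}$ for large $n$. The last assertion of Theorem C follows from Theorem A(2). ∎

## 6. Proof of Theorem D

There are no sample paths here, and errors that are small on each $\delta_g$ can add coherently on the vectors $a_w\Omega$. We use rapid decay to bound this effect by a polynomial in the word length. Theorem B then supplies an exponentially small factor that absorbs the polynomial.

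### 6.1 Facts about hyperbolic groups

Identify $x=\sum x(g)u_g\in L\Gamma$ with $x\Omega\in\ell^2\Gamma$. Write $f\cdot x$ for the pointwise product with $f\in\ell^\infty\Gamma$, and $xy$ for convolution. The letter $C$ denotes constants depending only on the Cayley graph. For $N\ge1$, $\operatorname{poly}(N)$ denotes a quantity bounded by $CN^C$.

We use two analytic results.

**(RD)** (Jolissaint, de la Harpe [dlH].) If $x$ is supported in $B_N$, then $\|x\|\le\operatorname{poly}(N)\|x\|_2$.

Applying this to absolute values gives the following. If one of $x,y\in\ell^2\Gamma$ is supported in $B_N$, and $|c(g,h)|\le\beta$ whenever $x(g)y(h)\neq0$, then
$$\Big\|\sum_{g,h}c(g,h)x(g)y(h)\delta_{gh}\Big\|_2\le\beta\operatorname{poly}(N)\|x\|_2\|y\|_2.\tag{6.1}$$

**(Oz)** (Ozawa [Oz, Theorem 1].) The maps $x\mapsto e^{-t|\cdot|}\cdot x$ on $L\Gamma$ have completely bounded norm at most $C$, uniformly in $t>0$.

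We also use standard hyperbolic geometry [GH]. Put $(g|g')=\frac12(|g|+|g'|-|g^{-1}g'|)$. Fix a sufficiently large constant $K_0$. For $z\in\bar\Gamma$, let $\mathsf T(z)\subset\Gamma$ be the set of points within $K_0$ of some geodesic from $e$ to $z$.

**(G1)** *$|\mathsf T(z)\cap B_N|\le CN$ for $N\ge1$.*

This holds because all geodesics from $e$ to $z$ are uniformly close.

**(G2)** *For $g,h\in\Gamma$ there is $s=s(g,h)\in\mathsf T(g^{-1})\cap\mathsf T(h)$, with $|s|\le|h|$, such that for every $\eta\in\partial\Gamma$,*
$$gs\in\mathsf T(gh\eta)\quad\text{or}\quad h^{-1}s\in\mathsf T(\eta).$$

To see this, choose a vertex $s\in[e,h]$ uniformly close to both $[e,g^{-1}]$ and $[g^{-1},h]$. The triangle with vertices $g^{-1},h,h\eta$ is uniformly slim. So $s$ is within $K_0$ of $[g^{-1},h\eta)$ or of $[h,h\eta)$. Translate by $g$ in the first case and by $h^{-1}$ in the second.

**(G3)** *For $h\in\Gamma$ and $N,R\ge1$, we have $\#\{g\in B_N:(g|gh)\le R\}\le CNe^{CR}$.*

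Indeed, for such $g$, the point $g^{-1}$ is within $R+C$ of a fixed geodesic $[e,h]$.

**(G4)** *For some $\alpha>0$, the functions $f\in C(\bar\Gamma)$ satisfying $|f(g)-f(g')|\le C_fe^{-\alpha(g|g')}$ for some constant $C_f$ are dense in $C(\bar\Gamma)$.*

They include the Lipschitz functions for a visual metric on the compactification.

### 6.2 The moment condition implies (S)

Fix $t>0$ and $R\ge1$. Put $f=e^{-t|\cdot|}$ and
$$\gamma_n=\Big(\sum_{|v|=n}\|(1-f)\cdot a_v\|_2^2\Big)^{1/2}.$$
Then $\gamma_0=0$. Since $(b_j)_j$ is a column isometry,
$$\gamma_{n+1}\le\gamma_n+\Big(\sum_{|v|=n,\ j}\|f\cdot(a_va_j)-(f\cdot a_v)a_j\|_2^2\Big)^{1/2}.$$

Split $a_j$ into its parts inside and outside $B_R$. The columns $(a_v)_v$ and $(f\cdot a_v)_v$ have norm at most $C$, by (Oz). So the outer parts contribute at most $C\mu_\varphi(\Gamma\setminus B_R)^{1/2}$. For $h\in B_R$ we have $|f(gh)-f(g)|\le tR$. So by (6.1), the inner parts contribute at most $t\operatorname{poly}(R)$. Hence
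$$\gamma_n\le Cn\,\mu_\varphi(\Gamma\setminus B_R)^{1/2}+nt\operatorname{poly}(R).$$

Given $\varepsilon>0$, take $t=e^{-\varepsilon n}$ and $R=e^{\varepsilon'n}$, with $\varepsilon'>0$ so small that the second term tends to zero. The first term tends to zero because $\log(1+|g|)$ is square integrable for $\mu_\varphi$. Since $1-f\ge1-e^{-1}$ outside $B_{1/t}$, we get $\varphi_n(1_{B_{e^{\varepsilon n}}})\to1$. A diagonal argument in $\varepsilon$ gives (S).

From now on we assume only (S). We may take the $N_n$ to be nondecreasing integers with $N_n>n$.

### 6.3 Typical vectors

The group $\Gamma$ is nonamenable, so $L\Gamma$ is not injective and $\mathcal B\ne L\Gamma$. By Theorem A, $c:=h(\varphi)/2>0$. Let $Q_n$ be the spectral projection of $\rho_n$ for $[0,e^{-cn}]$. By Theorem B, $\varphi_n(Q_n)\to1$. For $|w|=n$, put
$$y_w=1_{B_{N_n}}\cdot(Q_na_w\Omega)\in\mathbb C\Gamma .$$
Using (S), we get
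$$\sum_{|w|=n}\|y_w-a_w\|_2^2\to0,\qquad\sum_{|w|=n}\|y_w\|_2^2\le1.\tag{6.2}$$
The operator $\sum_w\langle\cdot,y_w\rangle y_w$ is a compression of $Q_n\rho_n$, so its norm is at most $e^{-cn}$. Therefore, for any vectors $\xi_g$ in any Hilbert space,
$$\sum_{|w|=n}\Big\|\sum_gy_w(g)\xi_g\Big\|^2\le e^{-cn}\sum_{g\in B_{N_n}}\|\xi_g\|^2.\tag{6.3}$$

### 6.4 Convergence to the boundary

We claim that for every $f\in C(\bar\Gamma)$,
$$\kappa_n(f)^2:=\sup_k\sum_{|v|=n,\ |w|=k}\|[f,b_w]a_v\Omega\|^2\longrightarrow0.\tag{6.4}$$
The column $([f,b_w])_{|w|=k}$ has norm at most $2\|f\|$. So we may assume that $f$ is as in (G4). By (6.2), we may also replace $a_v\Omega$ by $y_v$. Now
$$[f,b_w]y_v=\sum_{g,h}y_v(g)a_w(h)\big(f(gh)-f(g)\big)\delta_{gh}.$$
Split this sum according to whether $(g|gh)>R$ or $(g|gh)\le R$.

By (6.1), the squared norms of the first parts have sum at most $C_f^2e^{-2\alpha R}\operatorname{poly}(N_n)$. By (6.3) and (G3), the squared norms of the second parts have sum at most
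$$4\|f\|^2e^{-cn}\sum_{w,h}|a_w(h)|^2\,\#\{g\in B_{N_n}:(g|gh)\le R\}\le C\|f\|^2N_ne^{CR-cn}.$$
Both bounds are independent of $k$. Both tend to zero for $R=\beta n$ with $\beta>0$ small. This proves (6.4).

Since $P^k(f)-f=\sum_{|w|=k}b_w^*[f,b_w]$, we obtain
$$\sum_{|v|=n}\|(P^k(f)-f)a_v\Omega\|^2\le\kappa_n(f)^2.\tag{6.5}$$
Applying the row contraction $(b_v^*)_v$ gives $\|(P^{n+k}(f)-P^n(f))\Omega\|\le\kappa_n(f)$. Moreover, $P^n(f)u_g\Omega=u_gP^n(u_g^*fu_g)\Omega$, and $u_g^*fu_g\in C(\bar\Gamma)$. So $P^n(f)$ converges strongly to an operator $f_\infty$, which is fixed by $P$.

Put $\pi(f)=\iota^{-1}(f_\infty)$. This is an equivariant ucp map. By Fatou's lemma, (6.5) holds with $f_\infty$ in place of $P^k(f)$. With Kadison–Schwarz for $\iota$, this gives
$$\zeta(\pi(f)^*\pi(f))\ge\varphi_n(f_\infty^*f_\infty)=\varphi_n(f^*f)+o(1)\longrightarrow\zeta(\pi(f^*f)).$$
Also $\pi(f)^*\pi(f)\le\pi(f^*f)$. Since $\zeta$ is faithful, equality holds for all $f$. Thus $\pi$ is a $*$-homomorphism.

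By (6.2) and (6.3), $\varphi_n(1_{\{g\}})\to0$ for every $g$. So $\pi$ vanishes on $c_0(\Gamma)$ and factors through $C(\partial\Gamma)$.

### 6.5 Maximality

Let $\mathcal A$ be the boundary generated by $L\Gamma$ and $\pi(C(\partial\Gamma))$. Extend $\pi$ to bounded Borel functions by the spectral theorem. The extension is equivariant and takes values in $\mathcal A$.

For $g\in\Gamma$, let $p_g\in\mathcal A$ be the projection corresponding to the closed set $\{\eta\in\partial\Gamma:g\in\mathsf T(\eta)\}$. By (G1) and (G2),
$$\sum_{g\in B_{2N}}p_g\le CN,\tag{6.6}$$
$$(1-p_{gs})u_{gh}=(1-p_{gs})u_{gh}\,p_{h^{-1}s}\qquad\text{for }s=s(g,h).\tag{6.7}$$

Put $N=N_n^3$ and $m=\lceil(n\log N_n)^{1/2}\rceil$. Then $m\to\infty$, $m=o(n)$, and
$$\operatorname{poly}(N)=e^{o(m)}.\tag{6.8}$$
Below, $n$ is large, $|v|=n$ and $|w|=m$. The vectors $y_w$ of §6.3 are supported in $B_{N_m}\subset B_N$.

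**Truncating the first $n$ steps.** Put $t=N^{-2/3}$, $F=e^{-t|\cdot|}1_{B_N}$ and $x_v=F\cdot a_v$. Since $F\ge e^{-1/N_n}$ on $B_{N_n}$,
$$\sum_v\|x_v-a_v\|_2^2\to0,\qquad\sum_v\|x_v\|_2^2\le1 .$$

The column $(x_v)_v$ has uniformly bounded operator norm. Indeed, (Oz) bounds the column $(e^{-t|\cdot|}\cdot a_v)_v$. By (RD), its part on the sphere of radius $k>N$ has norm at most $e^{-tk}\operatorname{poly}(k)\le e^{-k^{1/3}}\operatorname{poly}(k)$, which is summable in $k$.

Writing $x_vy_w-a_va_w=x_v(y_w-a_w)+(x_v-a_v)a_w$, we conclude that
$$\sum_{v,w}\|x_vy_w-a_va_w\|_2^2\to0.\tag{6.9}$$

**The codes.** Define codes over $\mathcal A$ by
$$\theta_w(\delta_g)=F(g)\sum_hy_w(h)\,p_{g\,s(g,h)}\,u_{gh}.$$
This vanishes for $g\notin B_N$.

**Their size.** Fix $g$ and group the terms by $s=s(g,h)$:
$$\theta_w(\delta_g)=F(g)\sum_{s\in\mathsf T(g^{-1})\cap B_N}p_{gs}\,u_g\sum_{h:\,s(g,h)=s}y_w(h)u_h .$$
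There are at most $CN$ values of $s$. By Cauchy–Schwarz and (RD),
$$\|\theta_w(\delta_g)^*\Omega\|^2\le\operatorname{poly}(N)\sum_{s\in B_N}\zeta(p_{gs})\sum_{h:\,s\in\mathsf T(h)}|y_w(h)|^2 .$$
Sum over $g\in B_N$ using (6.6), then over $s$ using (G1), and then over $w$. This gives
$$\sum_w\operatorname{size}\theta_w\le\operatorname{poly}(N)=e^{o(n)}.\tag{6.10}$$

**Their error.** We have
$$x_vy_w\Omega-\hat\theta_wa_v\Omega=\sum_hy_w(h)\xi_{v,h},\qquad\xi_{v,h}=\sum_gx_v(g)\big(1-p_{g\,s(g,h)}\big)u_{gh}\Omega .$$
For $h\in B_N$, (6.7) gives
$$\xi_{v,h}=\sum_{s\in\mathsf T(h)\cap B_N}A_{v,h,s}\,u_h\,p_{h^{-1}s}\Omega,\qquad A_{v,h,s}=\sum_{g:\,s(g,h)=s}x_v(g)(1-p_{gs})u_g .$$
For $x$ supported in $B_N$ and $s\in B_N$, a row–column estimate and (6.6) give
$$\Big\|\sum_gx(g)p_{gs}u_g\Big\|\le\Big\|\sum_{g\in B_N}p_{gs}\Big\|^{1/2}\|x\|_2\le(CN)^{1/2}\|x\|_2 .$$
Together with (RD), this yields
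$$\|A_{v,h,s}\|^2\le\operatorname{poly}(N)\sum_{g:\,s\in\mathsf T(g^{-1})}|x_v(g)|^2 .$$
Again there are at most $CN$ values of $s$, so
$$\|\xi_{v,h}\|^2\le\operatorname{poly}(N)\sum_{s\in B_N}\zeta(p_{h^{-1}s})\sum_{g:\,s\in\mathsf T(g^{-1})}|x_v(g)|^2 .$$
Sum over $h\in B_N$ using (6.6), then over $s$ using (G1), and then over $v$. We get $\sum_v\sum_{h\in B_N}\|\xi_{v,h}\|^2\le\operatorname{poly}(N)$. Now (6.3) at time $m$, together with (6.8), gives
$$\sum_{v,w}\|x_vy_w\Omega-\hat\theta_wa_v\Omega\|^2\le e^{-cm}\operatorname{poly}(N)\to0 .$$

By this and (6.9), the codes $\theta_w$ satisfy the hypothesis of Lemma 5.1. By (6.10), that lemma gives $h(\varphi)\le h_\varphi(\mathcal A)$. Theorem A(2) then gives $\mathcal A=\mathcal B$. ∎

## 7. A type III example

Let $M$ be the weak closure of the Cuntz algebra $C^*(S_1,\dots,S_d)$, $d\ge2$, in the GNS representation of its KMS state $\omega$ for the gauge action. Thus $\omega(S_jx)=d^{-1}\omega(xS_j)$. For $0<q<1$, the family
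$$\sqrt{q/d}\;S_j,\qquad\sqrt{1-q}\;S_j^*\qquad(1\le j\le d)$$
satisfies (1.1) and generates a weakly dense algebra. Since $\Delta_\omega S_j\Omega=d^{-1}S_j\Omega$ and $\Delta_\omega S_j^*\Omega=dS_j^*\Omega$,
$$h_\varphi(M)=(2q-1)\log d .$$

Give each word $w$ of length $n$ the weight $\|a_w\Omega\|^2$. Record $+1$ for a letter $S_j$ and $-1$ for a letter $S_j^*$. These signs are independent, and equal $+1$ with probability $q$. Let $\Sigma_0=0,\Sigma_1,\dots,\Sigma_n$ be their partial sums.

Each $a_w$ is a scalar multiple of some $S_\alpha S_\beta^*$, with $|\alpha|=\max_k\Sigma_k$ and $|\beta|=|\alpha|-\Sigma_n$. For fixed $(|\alpha|,|\beta|)$, these elements span a space of dimension at most $d^{|\alpha|+|\beta|}$. Hence
$$H_n\le2\log(n+1)+\mathbb E\big(2\max_k\Sigma_k-\Sigma_n\big)\log d=n|2q-1|\log d+o(n).$$
With Theorem A(2), this gives $h(\varphi)=|2q-1|\log d$. By Theorem A(3),
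$$\mathcal B=M\iff q\ge\tfrac12 .$$
So for $q\neq\frac12$, the parameters $q$ and $1-q$ give the same positive asymptotic entropy, and exactly one of the two boundaries is trivial.
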